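\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\w}{\mathrm{w}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Conformally Einstein Ricci solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the conformally Einstein complete gradient shrinking Ricci solitons in every dimension $n\geq4$. If one nonempty open subset of such a soliton is conformal to an Einstein manifold, then the soliton is Einstein or a finite quotient of an Einstein cylinder $N^{n-1}\times\RR$. This was known for $n=4$, through the conformal invariance of the Bach tensor. As a consequence, Obata's uniqueness theorem for Einstein metrics in a conformal class extends to Ricci solitons. The proof combines a one-parameter family of weighted integral identities for a Weyl scalar with a unique continuation argument at the conformal infinity of the Einstein metric.
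\end{abstract}

\maketitle

\section{Introduction}

The Weyl tensor is the part of the curvature shared by all the metrics of a conformal class. It is therefore the natural tool for deciding whether one class can contain two different ``canonical'' metrics. For two Einstein metrics this question was answered locally by Brinkmann \cite{bri}. On closed manifolds it was answered by Obata \cite{oba}: the two metrics are proportional, unless the manifold is a round sphere. Here we study the same question when one of the two metrics is only a Ricci soliton.

A connected Riemannian manifold $(M^n,g)$ with a smooth function $f$ is a \emph{gradient Ricci soliton} if
\begin{equation}\label{sol}
\Ric+\nabla^2f=\lambda g
\end{equation}
for some $\lambda\in\RR$. It is called shrinking, steady or expanding according to whether $\lambda$ is positive, zero or negative. On a closed manifold every Ricci soliton is gradient, and it is Einstein unless it is shrinking \cite{per}. We say that $(M,g)$ is \emph{conformally Einstein} if $v^{-2}g$ is Einstein for some smooth $v>0$. The problem is to find all the conformally Einstein shrinking solitons.

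In dimension four the answer is due to Cao and Chen \cite{cc}. They classified the Bach-flat shrinkers, and in that dimension conformally Einstein metrics are Bach-flat. For $n\geq5$ the Bach tensor is not conformally invariant, and a conformally Einstein metric need not be Bach-flat or have harmonic Weyl tensor. Thus neither \cite{cc} nor the classifications in \cite{fg,ms} apply. The same is true of later results under other vanishing conditions on the Weyl tensor, such as \cite{cmm,cm,ly}. Conformal changes of solitons were studied by Jauregui and Wylie \cite{jw}, for maps preserving the potential, and by Maschler \cite{mas1,mas2}, for conformally K\"ahler solitons whose potential is a function of the conformal factor. Integrability conditions for metrics conformal to a soliton were derived in \cite{cmmr1}. To our knowledge, the problem has remained open for $n\geq5$ when no relation between $f$ and $v$ is assumed.

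We solve it in all dimensions, with no curvature assumption and under a local hypothesis.

\begin{theorem}\label{main}
Let $(M^n,g,f)$, $n\geq4$, be a complete gradient shrinking Ricci soliton. The following are equivalent:
\begin{itemize}
\item[(i)] some nonempty open subset of $(M,g)$ is conformally Einstein;
\item[(ii)] $(M,g)$ is conformally Einstein;
\item[(iii)] $(M,g)$ is Einstein, or it is a finite quotient of $N^{n-1}\times\RR$, where $N$ is a closed Einstein manifold of positive scalar curvature.
\end{itemize}
\end{theorem}

The Gaussian soliton is flat, so it belongs to the first alternative in (iii). In the closed case we obtain an extension of Obata's theorem.

\begin{cor}\label{obata}
Let $(M^n,g_0)$, $n\geq4$, be a closed connected Einstein manifold, and let $g$ be a Ricci soliton metric conformal to $g_0$. Then $g$ is Einstein. In particular $g$ is a constant multiple of $g_0$, unless $(M,g_0)$ is a round sphere.
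\end{cor}

This cannot be seen at the linearized level. If $\Ric_{g_0}=\lambda g_0$ and $\Delta u=-2\lambda u$, as happens on $\mathbb{CP}^k$, then $g=e^{2tu}g_0$ and $f=t(n-2)u$ solve \eqref{sol} to first order in $t$; see \cite{ps,kro}.

The method also applies to steady and expanding solitons, under the curvature assumptions used in \cite{cccmm} for the Bach-flat case.

\begin{proposition}\label{steady}
Let $(M^n,g,f)$, $n\geq4$, be a complete gradient Ricci soliton with a nonempty conformally Einstein open subset.
\begin{itemize}
\item[(i)] If it is steady, $\Ric>0$ and the scalar curvature attains its maximum, then it is the Bryant soliton, up to scaling.
\item[(ii)] If it is expanding and $\Ric\geq0$, then it is rotationally symmetric.
\end{itemize}
\end{proposition}

More generally, we can consider the equation
\begin{equation}\label{gqe}
\Ric+\nabla^2f-\mu\,df\otimes df=\Lambda g,\qquad \mu\in\RR,\quad\Lambda\in C^\infty(M).
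\end{equation}
It includes quasi-Einstein metrics, static metrics and critical metrics of the volume functional.

\begin{proposition}\label{general}
Let $(M^n,g)$, $n\geq4$, be conformally Einstein. Suppose that \eqref{gqe} holds with $\mu\neq-\frac1{n-2}$ and $f$ proper. Then, around every regular point of $f$, the metric is a warped product over an interval with Einstein fibers.
\end{proposition}

The value $\mu=-\frac1{n-2}$ has to be excluded, because for it \eqref{gqe} only says that $g$ is conformally Einstein.

All these results follow from the vanishing of the tensor $D$ of Cao and Chen. We use the idea of Catino and Mastrolia \cite{cm}: integrate a scalar contraction of the Weyl tensor against an exponential weight with a free parameter, and choose the parameter afterwards to make the integrand definite. In \cite{cm} the weight is $e^{-\omega f}$, and the vanishing of the Weyl scalar is a hypothesis. Here the Weyl scalar is not assumed to vanish, and the weight is built from a second potential, the logarithm of the conformal factor. There are three steps.
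\begin{itemize}
\item[1.] Comparing the integrability conditions for the two potentials, we express the divergence of a vector field through $|D|^2$ and one Weyl scalar $\w$ of unknown sign. The vector field is the one used in \cite{cc}, and it is tangent to the level sets of $f$.
\item[2.] We integrate against $|v|^{-\omega}\psi(f)$. For $\omega=n-4$ the scalar $\w$ drops out (Section \ref{sec3}).
\item[3.] A local conformal factor extends analytically to the universal cover, but the extension may vanish, and there the weight is singular. We show that if its zero set crosses the level sets of $f$, then $D=0$ near the crossing (Section \ref{sec4}).
\end{itemize}
The statements above are deduced in Section \ref{sec5}. Remark \ref{last} describes the cases that we do not cover.

\section{Preliminaries}\label{sec2}

Throughout, $M$ is connected and $n\geq4$. We work in orthonormal frames and sum over repeated indices. Our conventions are those of \cite{cm}, so that $R_{ik}=R_{ijkj}$ and
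\[
u_{ijk}-u_{ikj}=u_tR_{tijk}
\]
for every function $u$. The Weyl tensor $W$ is totally trace-free and is defined by
\begin{align}\label{weyl}
R_{tijk}=W_{tijk}&+\frac{R_{tj}g_{ik}-R_{tk}g_{ij}+R_{ik}g_{tj}-R_{ij}g_{tk}}{n-2}
-\frac{R\,(g_{tj}g_{ik}-g_{tk}g_{ij})}{(n-1)(n-2)}.
\end{align}
The Cotton tensor satisfies
\begin{equation}\label{cotton}
C_{ijk}=R_{ij,k}-R_{ik,j}-\frac{R_kg_{ij}-R_jg_{ik}}{2(n-1)},\qquad
W_{tijk,t}=-\frac{n-3}{n-2}\,C_{ijk}.
\end{equation}
Given a function $f$, we set $V=\Ric(\nabla f)$ and $\tau=R\nabla f-V$. The tensor $D$ is defined by
\begin{equation}\label{D}
(n-2)D_{ijk}=R_{ij}f_k-R_{ik}f_j-\frac{\tau_kg_{ij}-\tau_jg_{ik}}{n-1}.
\end{equation}
Both $C$ and $D$ are totally trace-free and skew-symmetric in the last two indices. From \eqref{D} we get
\begin{equation}\label{Df}
D_{ijk}f_i=\frac{V_jf_k-V_kf_j}{n-1},\qquad
D_{ijk}R_{ik}f_j=-\frac{n-2}{2}|D|^2.
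\end{equation}

The next lemma is the first integrability condition of \cite{cc,cmmr2}. We include the proof because we need it for two values of $\mu$.

\begin{lemma}\label{first}
If \eqref{gqe} holds and $\varepsilon:=1+(n-2)\mu$, then
\[
C_{ijk}+f_tW_{tijk}=\varepsilon D_{ijk}.
\]
\end{lemma}

\begin{proof}
Write $\equiv$ for equality up to a tensor of the form $a_kg_{ij}-a_jg_{ik}$. Differentiating \eqref{gqe} and then using it again,
\[
C_{ijk}\equiv-f_tR_{tijk}+\mu(f_{ik}f_j-f_{ij}f_k)\equiv-f_tR_{tijk}+\mu(n-2)D_{ijk}.
\]
By \eqref{weyl}, $f_tR_{tijk}\equiv f_tW_{tijk}-D_{ijk}$. Hence the two sides of the claimed identity are equivalent. They are both trace-free, so they coincide.
\end{proof}

A gradient Ricci soliton and its potential are real analytic in suitable coordinates (see \cite{kot}). In particular, if $D$ vanishes on a nonempty open set, then $D\equiv0$. We shall also use the following results.

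\begin{proposition}[{\cite[Section 5]{cc}}]\label{caochen}
Let $(M^n,g,f)$ be a complete gradient Ricci soliton with $D\equiv0$. Then its Cotton and Bach tensors vanish. If it is shrinking, then it is Einstein, or a finite quotient of the Gaussian soliton, or a finite quotient of $N^{n-1}\times\RR$ with $N$ Einstein of positive scalar curvature.
\end{proposition}

\begin{proposition}[\cite{cz}]\label{proper}
The potential of a complete gradient shrinking Ricci soliton is proper.
\end{proposition}

Following \cite{beg,gov}, we allow conformal factors with zeros.

\begin{defi}
An \emph{Einstein scale} is a smooth function $v\not\equiv0$ such that, for some function $\beta$,
\begin{equation}\label{scale}
(n-2)\nabla^2v+v\Ric=\beta g.
\end{equation}
\end{defi}

Where $v\neq0$, equation \eqref{scale} says exactly that $v^{-2}g$ is Einstein. The following facts are standard \cite{beg,gov}.

\begin{lemma}\label{tractor}
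\begin{itemize}
\item[(i)] Let $v$ be an Einstein scale. Either $\nabla v\neq0$ at all the zeros of $v$, or the zeros of $v$ are isolated. In particular $\{v\neq0\}$ is dense.
\item[(ii)] If $(M,g)$ is simply connected and real analytic, then every Einstein scale on a connected open subset extends to $M$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $P=\frac1{n-2}\big(\Ric-\frac{R}{2(n-1)}g\big)$. Equation \eqref{scale} reads $\nabla^2v+vP+\sigma g=0$ for some function $\sigma$, and its divergence gives $\nabla\sigma=P(\nabla v)$. Thus Einstein scales correspond to the nonzero parallel sections $(v,\nabla v,\sigma)$ of a linear connection on $\RR\oplus TM\oplus\RR$.

For such a section $|\nabla v|^2+2v\sigma$ is constant. If the constant is not zero, then $\nabla v\neq0$ wherever $v=0$. If it is zero, then at a zero of $v$ we have $\nabla v=0$, hence $\sigma\neq0$, and $\nabla^2v=-\sigma g$ is definite. This proves (i).

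In (ii) the connection is analytic. So its holonomy algebra at a point is generated by the curvature and its covariant derivatives at that point \cite[Chapter II, Theorem 10.8]{kn}. These annihilate the value of a local parallel section. The holonomy group is connected, so it fixes that value, and the section extends.
\end{proof}

\section{A Weyl scalar on a conformally Einstein soliton}\label{sec3}

In this section $(M,g,f)$ satisfies \eqref{gqe} with $\varepsilon=1+(n-2)\mu\neq0$, and $v$ is an Einstein scale. For a Ricci soliton, $\varepsilon=1$. On $\{v\neq0\}$ we introduce the second potential
\[
\ell:=(n-2)\log|v|.
\]
By \eqref{scale},
\begin{equation}\label{ell}
\Ric+\nabla^2\ell+\frac1{n-2}\,d\ell\otimes d\ell=\frac{\beta}{v}\,g .
\end{equation}
We define a Weyl scalar on $\{v\neq0\}$, and two vector fields on all of $M$, by
\[
\w:=W_{tijk}\,\ell_tf_if_j\ell_k,\qquad X_k:=D_{ijk}f_if_j,\qquad Y:=v\nabla f-(n-2)\nabla v .
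\]
Since $D$ is skew-symmetric in its last two indices, $X(f)=0$.

\subsection{Pointwise identities}

\begin{lemma}\label{pointwise}
On $\{v\neq0\}$ we have
\begin{equation}\label{divw}
X(\ell)=-\frac{\w}{\varepsilon},\qquad
\diver X=\frac{n-2}{2}|D|^2-\frac{n-4}{(n-2)\varepsilon}\,\w .
\end{equation}
On all of $M$ we have
\begin{gather}
Y_tW_{tijk}=\varepsilon vD_{ijk},\qquad Y_iD_{ijk}=0,\label{YW}\\
v\diver X-(n-4)X(v)=\frac{n-2}{2}\,v\,|D|^2.\label{divv}
\end{gather}
\end{lemma}

\begin{proof}
We first work on $\{v\neq0\}$. Lemma \ref{first}, applied to \eqref{ell}, gives the classical condition (see \cite{knt,gn})
\begin{equation}\label{cspace}
C_{ijk}+\ell_tW_{tijk}=0 .
\end{equation}
Subtracting it from the corresponding identity for $f$,
\begin{equation}\label{DW}
\varepsilon D_{ijk}=(f_t-\ell_t)W_{tijk}.
\end{equation}
Since $Y=v\nabla(f-\ell)$ and $W$ is skew-symmetric in its first two indices, \eqref{YW} follows. Moreover $\varepsilon X_k=-W_{tijk}\ell_tf_if_j$, which gives the first formula in \eqref{divw}.

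Next we take the divergence of \eqref{DW}. By \eqref{gqe} and \eqref{ell},
\[
f_{tk}-\ell_{tk}=\mu f_tf_k+\frac1{n-2}\ell_t\ell_k+\Big(\Lambda-\frac\beta v\Big)g_{tk}.
\]
By \eqref{cotton} and \eqref{cspace},
\[
W_{tijk,k}=W_{kjit,k}=-\frac{n-3}{n-2}C_{jit}=\frac{n-3}{n-2}\,\ell_sW_{sjit}.
\]
Contract with $f_if_j$. The terms containing $g_{tk}$ or $f_t$ vanish by the symmetries of $W$, and we find
\[
\varepsilon D_{ijk,k}f_if_j=\frac{1}{n-2}\,\w-\frac{n-3}{n-2}\,\w=-\frac{n-4}{n-2}\,\w .
\]
On the other hand, by \eqref{gqe} and \eqref{Df},
\[
\diver X=D_{ijk,k}f_if_j+D_{ijk}f_{ik}f_j=D_{ijk,k}f_if_j+\frac{n-2}{2}|D|^2 .
\]
This proves \eqref{divw}. Since $X(v)=\frac{v}{n-2}X(\ell)$, it also proves \eqref{divv} on $\{v\neq0\}$. Finally, \eqref{YW} and \eqref{divv} extend to $M$ by density.
\end{proof}

\subsection{Integral identities}

\begin{lemma}\label{integral}
Let $\Omega\subset\{v\neq0\}$ be open. Let $\psi:\RR\to\RR$ be smooth and such that $\psi(f)|_\Omega$ has compact support in $\Omega$. Then, for every $\omega\in\RR$,
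\[
\int_\Omega\Big\{\frac{n-2}{2}|D|^2+\frac{\omega-(n-4)}{(n-2)\varepsilon}\,\w\Big\}\,|v|^{-\omega}\psi(f)=0 .
\]
\end{lemma}

\begin{proof}
We have $X(f)=0$ and $|v|^{-\omega}=e^{-\omega\ell/(n-2)}$. So, by \eqref{divw}, the integrand is the divergence of the compactly supported field $|v|^{-\omega}\psi(f)X$.
\end{proof}

The choice $\omega=n-4$ removes the Weyl scalar.

\begin{cor}\label{vanish}
If in addition $\psi\geq0$, then $D=0$ on $\Omega\cap\{\psi(f)>0\}$.
\end{cor}

Since $\psi(f)$ serves as a cutoff, no growth condition on $v$ or on the curvature is needed. For $n=4$ the exponent is zero, and we recover the argument of \cite{cc}.

\section{Main results}\label{sec4}

In this section $(M^n,g,f)$ is a gradient Ricci soliton of any sign, not necessarily complete, and $v$ is an Einstein scale with zero set $Z$. For $n\geq5$ the weight $|v|^{4-n}$ is not locally integrable across a hypersurface of zeros. The following local statement takes the place of Corollary \ref{vanish} there.

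\begin{proposition}\label{boundary}
Let $n\geq5$. If $\nabla f$ and $\nabla v$ are linearly independent at a point $p\in Z$, then $D=0$ in a neighborhood of $p$.
\end{proposition}

Our main rigidity result is the following.

\begin{theorem}\label{rigid}
Let $(M^n,g,f)$, $n\geq4$, be a gradient Ricci soliton admitting an Einstein scale. If some regular level set of $f$ has a compact connected component, then $D\equiv0$.
\end{theorem}

To prove Proposition \ref{boundary} we need some notation and two lemmas. Fix a neighborhood $U$ of $p$ on which $\nabla f$ and $\nabla v$ are independent, and let $\Pi$ be the plane field they span. Put
\[
q=n-2,\qquad h=|\nabla f|,\qquad \nu=\nabla f/h .
\]
Complete $\nu$ to an orthonormal frame $\{\nu,e\}$ of $\Pi$, and let $\{e_a\}$ be a local orthonormal frame of $\Pi^\perp$. Then $e(v)\neq0$ and
\[
Y=y_0\nu+y_1e,\qquad y_1=-q\,e(v)\neq0 .
\]
The restriction of $\Ric$ to $\Pi^\perp$ can be written as $\kappa g+T$, with $T$ trace-free on $\Pi^\perp$. We extend $T$ by zero on $\Pi$ and set
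\[
b=\Ric(\nu,e),\qquad \delta=\Ric(e,e)-\kappa .
\]
The symbol $O(u)$ stands for the product of $u$ with a smooth function on $U$.

\begin{lemma}\label{algebra}
On $U$ the Ricci operator preserves $\Pi$ and $\Pi^\perp$, and
\begin{equation}\label{alg}
y_0b+y_1\delta=0,\qquad D(\nu,e,\nu)=\frac{hb}{n-1},\qquad X=-\frac{h^3b}{n-1}\,e .
\end{equation}
At the points where $b=0$ we have $|D|^2=2q^{-2}h^2|T|^2$.
\end{lemma}

\begin{proof}
By \eqref{D}, the identity $Y_iD_{ijk}=0$ reads
\begin{equation}\label{DY}
\Ric(Y)_jf_k-\Ric(Y)_kf_j=\frac{\tau_kY_j-\tau_jY_k}{n-1}.
\end{equation}
Evaluating on $(e_a,e)$ gives $y_1\tau_a=0$, so $V\in\Pi$. Evaluating on $(e_a,\nu)$ then gives $\Ric(Y)\in\Pi$. Since $\nabla f$ and $Y$ span $\Pi$, the first claim follows.

Now $\langle\tau,\nu\rangle=h(\Ric(e,e)+q\kappa)$ and $\langle\tau,e\rangle=-hb$. So \eqref{DY}, evaluated on $(e,\nu)$, becomes
\[
(n-1)\big(y_0b+y_1\Ric(e,e)\big)=y_1\big(\Ric(e,e)+q\kappa\big)+y_0b ,
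\]
that is, $y_0b+y_1\delta=0$. The other two formulas in \eqref{alg} follow from \eqref{Df}.

Where $b=0$ we also have $\delta=0$, so $\Ric=\kappa g+c\,\nu\otimes\nu+T$ for some $c$. Then \eqref{D} gives $qD_{ijk}=T_{ij}f_k-T_{ik}f_j$, and the last claim follows.
\end{proof}

\begin{lemma}\label{transport}
On $U$ we have the transport equations
\begin{equation}\label{tr}
Y(b)=\frac{y_1}{qh}\,|T|^2+O(b),\qquad Y\big(|T|^2\big)=O\big(|T|^2\big).
\end{equation}
\end{lemma}

\begin{proof}
Call a bilinear form on $\Pi^\perp$ \emph{simple} if it is a combination of $g$ and $T$ with smooth coefficients. By \eqref{sol}, \eqref{scale} and Lemma \ref{algebra}, the Hessians of $f$ and $v$ preserve $\Pi$ and $\Pi^\perp$, and their restrictions to $\Pi^\perp$ are simple. Every section $\xi$ of $\Pi$ is a combination of $\nabla f$ and $\nabla v$. Therefore $\Pi$ and $\Pi^\perp$ are parallel in the directions of $\Pi$, and the form $\langle\nabla_{e_c}\xi,e_a\rangle$ is simple. Also, writing $R_{ee}=\Ric(e,e)$ and $R_{\nu\nu}=\Ric(\nu,\nu)$,
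\[
\nabla_e\nu=\frac{\lambda-R_{ee}}{h}\,e,\qquad
\nabla_ee=-\frac{\lambda-R_{ee}}{h}\,\nu,\qquad
\nabla_{e_a}\nu=\frac{(\lambda-\kappa)e_a-Te_a}{h}.
\]

\smallskip
\emph{First equation.} Using these formulas and $\Ric(\nu)=R_{\nu\nu}\nu+be$, we compute
\begin{align*}
(\nabla_\nu\Ric)(e,e)&=\nu(R_{ee})+O(b),\\
(\nabla_e\Ric)(e,\nu)&=e(b)+\frac{(\lambda-R_{ee})(R_{\nu\nu}-R_{ee})}{h},\\
\frac1q\sum_a(\nabla_\nu\Ric)(e_a,e_a)&=\nu(\kappa),\\
\frac1q\sum_a(\nabla_{e_a}\Ric)(e_a,\nu)&=\frac{(\lambda-\kappa)(R_{\nu\nu}-\kappa)}{h}+\frac{|T|^2}{qh}+O(b).
\end{align*}
By \eqref{alg}, $R_{ee}-\kappa=\delta=-(y_0/y_1)b$. We insert the four formulas in the definition \eqref{cotton} of $C$. The terms with $\nabla R$ cancel, and we obtain
\begin{align}
C(e,e,\nu)-\frac1q\sum_aC(e_a,e_a,\nu)&=\nu(\delta)-e(b)+\frac{|T|^2}{qh}+O(b)\notag\\
&=-\frac{Y(b)}{y_1}+\frac{|T|^2}{qh}+O(b).\label{Xi}
\end{align}
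Since $C$ is trace-free, the left-hand side equals $\frac{q+1}{q}C(e,e,\nu)$. By Lemma \ref{first},
\[
C(e,e,\nu)=D(e,e,\nu)+hW(e,\nu,e,\nu).
\]
By \eqref{YW},
\[
y_1D(e,e,\nu)=-y_0D(\nu,e,\nu),\qquad y_1W(e,\nu,e,\nu)=vD(\nu,e,\nu),
\]
and $D(\nu,e,\nu)=O(b)$ by \eqref{alg}. So the left-hand side of \eqref{Xi} is $O(b)$, which proves the first equation.

\smallskip
\emph{Second equation.} By \eqref{cotton},
\begin{equation}\label{YRic}
(\nabla_Y\Ric)(e_a,e_c)=(\nabla_{e_c}\Ric)(e_a,Y)+C(e_a,e_c,Y)+\frac{Y(R)}{2(n-1)}\,g_{ac}.
\end{equation}
We claim that the right-hand side is simple. Its first term equals
\[
\langle\nabla_{e_c}(\Ric(Y)),e_a\rangle-\langle\nabla_{e_c}Y,\Ric(e_a)\rangle .
\]
The first summand is simple because $\Ric(Y)$ is a section of $\Pi$. The second is simple because the $\Pi^\perp$-component of $\nabla_{e_c}Y$ is
\[
(v\nabla^2f-q\nabla^2v)e_c=(\lambda v-\beta)e_c .
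\]
Next, Lemma \ref{first}, \eqref{YW} and the symmetry $W_{tijk}=W_{kjit}$ give
\[
C(e_a,e_c,Y)=D(e_a,e_c,Y)-vD(e_c,e_a,\nabla f),
\]
which is simple by \eqref{D}. This proves the claim.

Now contract \eqref{YRic} with $T$. Since $\Pi^\perp$ is parallel along $Y$, the left-hand side gives $\frac12Y(|T|^2)$. The right-hand side gives $O(|T|^2)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{boundary}]
The set $Z\cap U$ is a smooth hypersurface. Since $n\neq4$, equation \eqref{divv} gives $X(v)=0$ on it. Hence $b=0$ on $Z\cap U$, by \eqref{alg} and $e(v)\neq0$. So $b=vb_1$ for a smooth function $b_1$ on $U$.

We divide \eqref{divv} by $v$ and restrict to $Z\cap U$. By Lemma \ref{algebra} we get
\begin{equation}\label{one}
(n-5)\,b_1\,e(v)=(n-1)\frac{|T|^2}{qh}.
\end{equation}
On $Z\cap U$ we also have $Y=-q\nabla v$. So the first equation in \eqref{tr} gives
\begin{equation}\label{two}
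b_1|\nabla v|^2=e(v)\,\frac{|T|^2}{qh}.
\end{equation}
Eliminating $b_1$ from \eqref{one} and \eqref{two},
\[
\Big[(n-1)-(n-5)\frac{e(v)^2}{|\nabla v|^2}\Big]|T|^2=0\qquad\text{on }Z\cap U .
\]
Since $e(v)^2\leq|\nabla v|^2$, the bracket is at least $4$. Thus both $T$ and $b$ vanish on $Z\cap U$.

The field $Y$ is transverse to $Z\cap U$, so its integral curves starting there fill a neighborhood of $p$. Along these curves, the second equation in \eqref{tr} is linear and homogeneous in $|T|^2$, so $T=0$. The first equation is then linear and homogeneous in $b$, so $b=0$. By Lemma \ref{algebra}, $D=0$ near $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
By analyticity it is enough to find a nonempty open set on which $D=0$. Let $\Sigma$ be a compact component of the regular level $\{f=c\}$. The flow of $\nabla f/|\nabla f|^2$ identifies a compact neighborhood of $\Sigma$ with $\Sigma\times J$, where $J$ is a closed interval around $c$ and $f$ is the projection onto $J$. There are three cases.
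\begin{itemize}
\item[1.] Suppose $n=4$. Then \eqref{divv} and the density of $\{v\neq0\}$ give $\diver X=|D|^2$ on $M$. Integrating $\diver(\psi(f)X)$ over $\Sigma\times J$, with $\psi\geq0$ supported in the interior of $J$, we obtain $D=0$ near $\Sigma$.
\item[2.] Suppose $n\geq5$ and that $\nabla f$ and $\nabla v$ are independent at some point of $Z$. Then Proposition \ref{boundary} applies.
\item[3.] Suppose $n\geq5$ and that $\nabla f$ and $\nabla v$ are dependent at every point of $Z$. By Lemma \ref{tractor}(i), $Z$ is discrete or a smooth hypersurface, and in both cases $f$ is locally constant on $Z$. So $f$ takes finitely many values on the compact set $Z\cap(\Sigma\times J)$. Choose a nonempty open interval $I\subset J$ containing none of them. Corollary \ref{vanish} with $\Omega=\Sigma\times I$ gives $D=0$ on $\Omega$.\qedhere
\end{itemize}
\end{proof}

\section{Special cases}\label{sec5}

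We now prove the results stated in the Introduction.

\subsection*{1. Shrinking solitons}
We prove Theorem \ref{main}. Clearly (ii) implies (i).

Assume (i). If $f$ is constant, then $g$ is Einstein. Otherwise we pass to the universal cover, which is again a complete shrinker. By Lemma \ref{tractor}(ii), a local conformal factor extends to an Einstein scale on the cover. By Sard's theorem and Proposition \ref{proper}, the lifted potential has a nonempty compact regular level set. Theorem \ref{rigid} gives $D\equiv0$ on the cover, hence on $M$. Now (iii) follows from Proposition \ref{caochen}.

Finally, assume (iii). Only the cylindrical case needs an argument. On $N\times\RR$, with $\Ric_N=\lambda g_N$, we may choose the coordinate $t$ so that the lifted potential is $\frac\lambda2t^2$ up to a constant. The function
\[
v=\cosh\Big(\sqrt{\tfrac{\lambda}{n-2}}\;t\Big)
\]
is positive and satisfies \eqref{scale} with $\beta=\lambda v$. It is a function of the potential, so it descends to $M$. This gives (ii).\qed

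\medskip
To prove Corollary \ref{obata}, recall from \cite{per} that $g$ is either Einstein or a gradient shrinker. In the second case Theorem \ref{main} applies, and the cylindrical alternative is excluded by compactness. So $g$ is Einstein. The last assertion is then Obata's theorem \cite{oba}.\qed

\subsection*{2. Steady and expanding solitons}
We prove Proposition \ref{steady}. In case (i), at a maximum point of $R$ the identity $\nabla R=2\Ric(\nabla f)$ gives $\nabla f=0$, and there $\nabla^2f=-\Ric<0$. In case (ii) we have $\nabla^2f\leq\lambda g<0$ on a complete manifold. So in both cases $f$ has a strict local maximum, and so does its lift to the universal cover.

Near such a point, the regular level sets just below the maximum value have compact components. Lemma \ref{tractor}(ii) and Theorem \ref{rigid} give $D\equiv0$, and the soliton is Bach-flat by Proposition \ref{caochen}. It is proved in \cite{cccmm} that a complete Bach-flat soliton of dimension $n\geq4$ is the Bryant soliton under the curvature assumptions in (i), and is rotationally symmetric under those in (ii).\qed

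\subsection*{3. Einstein-type manifolds}
We prove Proposition \ref{general}. Here $v>0$ and $f$ is proper. So Corollary \ref{vanish} applies with $\Omega=M$ and any nonnegative $\psi\in C_c^\infty(\RR)$, and $D\equiv0$.

The rest is as in \cite{cc,cmmr2}. Near a regular point, \eqref{Df} shows that $\nabla f$ is an eigenvector of $\Ric$. Then \eqref{D} shows that $\Ric$ is a multiple of $g$ on $\nabla f^\perp$. By \eqref{gqe} both statements also hold for $\nabla^2f$. Hence the level sets of $f$ are totally umbilical, and $|\nabla f|$ is locally constant on them. By the Codazzi equation, so is their mean curvature. Thus locally $g=dr^2+\varphi(r)^2g_\Sigma$. The Ricci tensor of $g_\Sigma$ is pure trace, so $g_\Sigma$ is Einstein by Schur's lemma.\qed

\medskip
For example, let $M$ be compact with boundary. Let $u$ be positive in the interior and zero on $\partial M$, and suppose that $\nabla^2u-u\Ric$ is pure trace. This covers static metrics with horizon boundary, and the critical metrics of Miao and Tam \cite{mt} with positive potential. In the interior, $f=-\log u$ is proper and solves \eqref{gqe} with $\mu=1$. So the warped product structure holds as soon as the interior is conformally Einstein.

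\begin{rem}\label{last}
Theorem \ref{rigid} needs a compact component of a level set. This is automatic for complete shrinkers with nonconstant potential, but not for steady or expanding solitons. For these, the case in which every component of every regular level set is noncompact is settled here only when Proposition \ref{boundary} applies. We also do not decide whether a conformal class on a closed manifold can contain two non-homothetic Ricci solitons, neither of which is Einstein.
\end{rem}

\begin{thebibliography}{99}

\bibitem{beg} T.~N. Bailey, M.~G. Eastwood and A.~R. Gover, Thomas's structure bundle for conformal, projective and related structures, \emph{Rocky Mountain J. Math.} 24 (1994).

\bibitem{bri} H.~W. Brinkmann, Einstein spaces which are mapped conformally on each other, \emph{Math. Ann.} 94 (1925).

\bibitem{cccmm} H.-D. Cao, G.~Catino, Q.~Chen, C.~Mantegazza and L.~Mazzieri, Bach-flat gradient steady Ricci solitons, \emph{Calc. Var. Partial Differential Equations} 49 (2014); arXiv:1107.4591.

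\bibitem{cc} H.-D. Cao and Q.~Chen, On Bach-flat gradient shrinking Ricci solitons, \emph{Duke Math. J.} 162 (2013); arXiv:1105.3163.

\bibitem{cz} H.-D. Cao and D.~Zhou, On complete gradient shrinking Ricci solitons, \emph{J. Differential Geom.} 85 (2010).

\bibitem{cm} G.~Catino and P.~Mastrolia, Weyl scalars on compact Ricci solitons, arXiv preprint (2018).

\bibitem{cmm} G.~Catino, P.~Mastrolia and D.~D. Monticelli, Gradient Ricci solitons with vanishing conditions on Weyl, \emph{J. Math. Pures Appl.} 108 (2017); arXiv:1602.00534.

\bibitem{cmmr1} G.~Catino, P.~Mastrolia, D.~D. Monticelli and M.~Rigoli, Conformal Ricci solitons and related integrability conditions, \emph{Adv. Geom.} 16 (2016).

\bibitem{cmmr2} G.~Catino, P.~Mastrolia, D.~D. Monticelli and M.~Rigoli, On the geometry of gradient Einstein-type manifolds, \emph{Pacific J. Math.} 286 (2017).

\bibitem{fg} M.~Fern\'andez-L\'opez and E.~Garc\'ia-R\'io, Rigidity of shrinking Ricci solitons, \emph{Math. Z.} 269 (2011).

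\bibitem{gov} A.~R. Gover, Almost Einstein and Poincar\'e--Einstein manifolds in Riemannian signature, \emph{J. Geom. Phys.} 60 (2010).

\bibitem{gn} A.~R. Gover and P.~Nurowski, Obstructions to conformally Einstein metrics in $n$ dimensions, \emph{J. Geom. Phys.} 56 (2006).

\bibitem{jw} J.~L. Jauregui and W.~Wylie, Conformal diffeomorphisms of gradient Ricci solitons and generalized quasi-Einstein manifolds, \emph{J. Geom. Anal.} 25 (2015).

\bibitem{kn} S.~Kobayashi and K.~Nomizu, \emph{Foundations of Differential Geometry, Vol.~I}, Interscience, 1963.

\bibitem{kot} B.~Kotschwar, A local version of Bando's theorem on the real-analyticity of solutions to the Ricci flow, \emph{Bull. Lond. Math. Soc.} 45 (2013).

\bibitem{knt} C.~N. Kozameh, E.~T. Newman and K.~P. Tod, Conformal Einstein spaces, \emph{Gen. Relativity Gravitation} 17 (1985).

\bibitem{kro} K.~Kr\"oncke, Rigidity and infinitesimal deformability of Ricci solitons, \emph{J. Geom. Anal.} 26 (2016).

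\bibitem{ly} T.~Li and J.~Yu, Complete gradient Ricci solitons with zero radial Weyl curvature, arXiv:2605.21078.

\bibitem{mas1} G.~Maschler, Special K\"ahler--Ricci potentials and Ricci solitons, \emph{Ann. Global Anal. Geom.} 34 (2008).

\bibitem{mas2} G.~Maschler, Conformally K\"ahler Ricci solitons and base metrics for warped product Ricci solitons, \emph{Pacific J. Math.} 286 (2017).

\bibitem{mt} P.~Miao and L.-F. Tam, Einstein and conformally flat critical metrics of the volume functional, \emph{Trans. Amer. Math. Soc.} 363 (2011).

\bibitem{ms} O.~Munteanu and N.~Sesum, On gradient Ricci solitons, \emph{J. Geom. Anal.} 23 (2013).

\bibitem{oba} M.~Obata, The conjectures on conformal transformations of Riemannian manifolds, \emph{J. Differential Geom.} 6 (1971).

\bibitem{per} G.~Perelman, The entropy formula for the Ricci flow and its geometric applications, arXiv:math/0211159.

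\bibitem{ps} F.~Podest\`a and A.~Spiro, On moduli spaces of Ricci solitons, \emph{J. Geom. Anal.} 25 (2015).

\end{thebibliography}

\end{document}
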